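\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}

\title{Multiscale Change-point Segmentation:\\ A Short Proof of Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiscale segmentation estimator is a step function with the fewest jumps among those that pass a family of local tests. Li, Guo and Munk showed that, with a universal threshold, such estimators adapt in $L^p$-risk to classes of signals that are well approximated by step functions. We give a short, self-contained proof of this theorem. It rests on one observation: a near-minimizer of the jump-penalized squared distance to the signal has small residual means on all intervals, since a large one could be removed at the price of two jumps. This function therefore passes the tests unless the noise is large. An oracle inequality for all bounded signals follows, and the rates are obtained by substitution. The argument needs approximability only in $L^2$, whatever the value of $p$, and it permits a smaller threshold.
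\end{abstract}

\noindent{\it MSC 2010 subject classifications:} 62G08, 62G20.

\noindent{\it Key words and phrases:} Adaptive estimation, approximation spaces, change-point regression, multiscale inference, oracle inequality, Potts functional.

\section{Introduction}

The data in this paper are noisy local averages of an unknown bounded function $f$ on $[0,1)$,
\begin{equation}\label{eq:model}
y_i=n\int_{i/n}^{(i+1)/n}f(x)\,dx+\xi_i,\qquad i=0,\ldots,n-1.
\end{equation}
For each $n$ the errors $\xi_i=\xi_i^n$ are independent and centered, and for a fixed $\sigma>0$ they satisfy $\E e^{u\xi_i}\le e^{u^2\sigma^2/2}$ for all real $u$. Nothing is assumed about the dependence between different values of $n$.

Segmentation methods summarize such data by a step function. One approach is least squares with a penalty on the number of jumps. Its $L^2$-rates for signals that are not themselves step functions were found by \citet{BKLMW}. Another approach minimizes the number of jumps subject to tests on many intervals, as do SMUCE \citep{FMS} and FDRSeg \citep{LMS}. \citet{LGM} introduced a general class of estimators of the second kind. Their main result, Theorem~2 of that paper, gives adaptive $L^p$-rates over approximation classes, in expectation and almost surely. It covers H\"older functions and functions of bounded variation. (All our references to that paper are to its arXiv version.)

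Their proof, the only one known to us, constructs a step function that has few jumps and passes the tests. It starts from a best approximant whose number of jumps is tuned to the class and the threshold. It then inserts breakpoints that spread the squared error evenly, and moves all jumps to the sampling grid, tracking global and local errors at each stage. The local errors of the estimator are summed separately for $p<2$ and $p\ge2$. Large noise is handled by integrating the tail of the loss with the help of higher moments.

We avoid this construction. Let $g$ nearly minimize
\[
\|f-g\|_{L^2}^2+\lambda\cdot(\text{number of segments of }g),
\]
where $\lambda$ is a small multiple of $(\log n)/n$. Adding a constant to $g$ on an interval creates at most two jumps, so it cannot lower the squared error by much more than $2\lambda$. This already says that $g$ passes the tests when the noise is small (Lemma~\ref{lm:g}). Comparing the estimator with $g$ bounds the $L^2$-loss. A direct bound on the supremum norm then deals both with the other values of $p$ and with large noise. The outcome is an oracle inequality (Theorem~\ref{th:oracle}), which gives the adaptation theorem (Theorem~\ref{th:adapt}) in a few lines.

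The ingredients have precedents. The local inequality for minimizers of the jump-penalized (Potts) functional is Lemma~A.3(ii) of \citet{BKLMW}, and the same energy argument underlies the weak regularity lemma of \citet{FK}. The comparison of two feasible step functions on their common refinement is taken from \citet{LGM}, who also use closeness to the data to control large noise. \citet{ALM} pass to large $p$ by H\"older's inequality in their study of multiscale total variation estimators. The noise is bounded by the geometric blocking familiar from the law of the iterated logarithm. Our contribution is to use the penalized approximant of the signal as the feasible competitor, and the shorter proof that results. The only result we quote, apart from elementary inequalities and the Borel--Cantelli lemma, is Doob's maximal inequality.

Section~\ref{s:method} defines the estimators. Section~\ref{s:rates} states the adaptation theorem, and Section~\ref{s:oracle} states the oracle inequality with two further consequences. Section~\ref{s:concl} concludes. The proofs are in the appendix.

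\section{Multiscale segmentation estimators}\label{s:method}

Intervals are closed on the left and open on the right. The intervals $[i/n,(i+1)/n)$ are called \emph{cells}, and a \emph{grid interval} is a union of consecutive cells. Let $\mathcal S$ be the space of right-continuous step functions on $[0,1)$ with finitely many jumps. For $g\in\mathcal S$, let $K(g)$ be its number of segments, that is, its number of jumps plus one. Let $Y\in\mathcal S$ take the value $y_i$ on the $i$th cell. For an interval $I$ we use the seminorm
\[
[h]_I:=\sqrt{\frac{n}{|I|}}\;\Bigl|\int_I h(x)\,dx\Bigr|.
\]
If $g\equiv\theta$ on a grid interval $I$, then $[Y-g]_I=(n|I|)^{-1/2}\bigl|\sum_{i/n\in I}(y_i-\theta)\bigr|$ is the usual local test statistic.

\begin{definition}[\citealp{Nem}; \citealp{LGM}]
Let $c>1$. A system $\mathcal I$ of grid intervals is \emph{$c$-normal} if it contains all cells, and if every interval $P\subseteq[0,1)$ with $|P|>c/n$ contains some $I\in\mathcal I$ with $|I|\ge|P|/c$.
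\end{definition}

\begin{definition}[\citealp{LGM}]\label{df:est}
Let $\mathcal I$ be $c$-normal and let $a>\delta>0$. Let $s_I$, $I\in\mathcal I$, be scale penalties, which may depend on the data and on the candidate. Assume that $|s_I|\le\delta\sqrt{\log n}$ always holds, after discarding a null set if necessary. A candidate $g\in\mathcal S$ is \emph{feasible} if
\[
[Y-g]_I-s_I\le a\sqrt{\log n}\qquad\text{for every }I\in\mathcal I\text{ on which }g\text{ is constant}.
\]
A \emph{multiscale segmentation estimator} $\hat f_n$ is any feasible function that minimizes $K$.
\end{definition}

A minimizer exists because $Y$ is feasible. If a segment of $\hat f_n$ contains a cell, then its height is within $(a+\delta)\sqrt{\log n}$ of the observation on that cell. A segment that contains no cell is never tested, so Definition~\ref{df:est} leaves its height free. We agree that these free heights also respect the bound
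\begin{equation}\label{eq:conv}
\|\hat f_n\|_{L^\infty}\le\max_i|y_i|+(a+\delta)\sqrt{\log n}.
\end{equation}

\begin{remark}[Untested heights]\label{rem:conv}
The convention \eqref{eq:conv} is implicit in \citet{LGM}: for short segments, their Appendix~A.2 takes each height to be within $(a+\delta)\sqrt{\log n}$ of some observation. No risk bound holds without such a convention. Indeed, for Gaussian noise the event
\[
|y_0-y_1|>2(a+\delta)\sqrt{\log n},\qquad \sum_{i\ge1}y_i^2\le(a-\delta)^2\log n
\]
has positive probability. On it no constant is feasible, whereas $M\Ind_{[0,1/(2n))}$ is feasible for every $M\ne0$ by the Cauchy--Schwarz inequality. All these functions are minimizers, and $M$ is arbitrary. If jumps are allowed only at grid points, then \eqref{eq:conv} is automatic; Remark~\ref{rem:grid} covers that variant.
\end{remark}

\section{Rates over approximation classes}\label{s:rates}

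For $\gamma,L>0$ and $0<q\le\infty$, let $\mathcal A^\gamma_{q,L}$ consist of the c\`adl\`ag functions $f$ with $\|f\|_{L^\infty}\le L$ and
\[
\inf\bigl\{\|f-h\|_{L^q}:h\in\mathcal S,\ K(h)\le k+1\bigr\}\le Lk^{-\gamma}\qquad\text{for all integers }k\ge1.
\]

\begin{theorem}[Adaptation]\label{th:adapt}
Assume model \eqref{eq:model}. Let $0<p,r<\infty$, $2\le q\le\infty$ and $\gamma,L>0$. Let $\hat f_n$ be a multiscale segmentation estimator with
\begin{equation}\label{eq:a}
a>\delta+\sigma\sqrt{\max\{r+2,\,4\}}.
\end{equation}
Then
\[
\limsup_{n\to\infty}\;(\log n)^{-\frac{\gamma+(1/2-1/p)_+}{2\gamma+1}}\;
n^{\frac{2\gamma}{2\gamma+1}\min\{1/2,1/p\}}
\sup_{f\in\mathcal A^\gamma_{q,L}}\bigl(\E\|\hat f_n-f\|_{L^p}^r\bigr)^{1/r}<\infty .
\]
With the expectation removed, the same statement holds almost surely.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:adapt}.
\end{proof}

\begin{remark}
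Theorem~2 of \citet{LGM} has the same conclusion under the stronger conditions $q\ge\max\{p,2\}$ and $a>\delta+\sigma\sqrt{2r+4}$. It is therefore contained in Theorem~\ref{th:adapt}. The union bound used there gives probability at most $2n^{-r}$ to the exceptional event, and this is not summable for $r\le1$. Lemma~\ref{lm:noise} below yields the almost sure statement for all $r>0$.
\end{remark}

\section{Oracle properties}\label{s:oracle}

We measure the difficulty of a signal by its best trade-off between approximation error and number of segments,
\begin{equation}\label{eq:R}
R_n(f):=\inf_{h\in\mathcal S}\Bigl\{\|f-h\|_{L^2}^2+K(h)\,\frac{\log n}{n}\Bigr\}.
\end{equation}
For $0<p<\infty$ put
\[
m:=\max\{p,2\},\qquad \psi_n(f):=(\log n)^{1/2-1/m}\,R_n(f)^{1/m}.
\]

\begin{theorem}[Oracle inequality]\label{th:oracle}
Assume model \eqref{eq:model}, let $0<p,r<\infty$, and let $\hat f_n$ be a multiscale segmentation estimator satisfying \eqref{eq:a}. There is a constant $C$, depending only on $a,c,\delta,\sigma$ and $r$, with the following properties.
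\begin{itemize}
\item[\emph{(i)}] If $n\ge3$ and $\|f\|_{L^\infty}\le\sqrt{\log n}$, then $\bigl(\E\|\hat f_n-f\|_{L^p}^r\bigr)^{1/r}\le C\psi_n(f)$.
\item[\emph{(ii)}] Almost surely, for all sufficiently large $n$, the bound $\|\hat f_n-f\|_{L^p}\le C\psi_n(f)$ holds simultaneously for all $f$ with $\|f\|_{L^\infty}\le\sqrt{\log n}$.
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:oracle}.
\end{proof}

The same inequality also yields Theorems~1(i) and~4 of \citet{LGM} for the universal threshold. For a partition $\tau$ of $[0,1)$ into grid intervals, let $\hat f_\tau$ be the step function obtained by averaging the data over each interval of $\tau$.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th:oracle}, let $n\ge3$ and $\|f\|_{L^\infty}\le\sqrt{\log n}$.
\begin{itemize}
\item[\emph{(i)}] If $f$ is a step function with at most $k$ jumps, then both parts of Theorem~\ref{th:oracle} hold with $\psi_n(f)$ replaced by $\sqrt{\log n}\,\bigl((k+1)/n\bigr)^{\min\{1/2,1/p\}}$.
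\item[\emph{(ii)}] If $\E\xi_i^2\ge\sigma_0^2>0$ for all $i$, then, with a constant $C'$ independent of $f$ and $n$,
\[
\E\|\hat f_n-f\|_{L^2}^2\le C'\log n\;\min_\tau\E\|\hat f_\tau-f\|_{L^2}^2 .
\]
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $h=f$ in \eqref{eq:R}. For (ii), let $\tau$ have $k$ intervals and put $h=\E\hat f_\tau$, so that $K(h)\le k$. The bias--variance decomposition gives
\[
\E\|\hat f_\tau-f\|_{L^2}^2\ge\|f-h\|_{L^2}^2+\frac{k\sigma_0^2}{n}\ge\frac{\min\{1,\sigma_0^2\}}{\log n}\,R_n(f).
\]
Since \eqref{eq:a} implies $a>\delta+2\sigma$, Theorem~\ref{th:oracle}(i) applies with $p=r=2$.
\end{proof}

\section{Conclusion}\label{s:concl}

The rates for step functions, the rates over approximation classes and the comparison with oracle segmentations all follow from a single bound in terms of $R_n(f)$. The smoothness of the signal enters only when $R_n(f)$ is evaluated. The proof uses a margin of order $\sqrt{\log n}$ between the threshold and the typical size of the noise. It does not address thresholds chosen as exact quantiles of the multiscale statistic, which \citet{LGM} discuss in remarks following their adaptation theorems.

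\appendix
\section{Proofs}

Throughout, $n\ge3$ and $w:=\sqrt{\log n}$. The noise enters only through
\[
Z_n:=\max_{I}\,[Y-f]_I=\max_{I}\frac{1}{\sqrt{n|I|}}\Bigl|\sum_{i/n\in I}\xi_i\Bigr|,
\]
where $I$ runs over all grid intervals. This variable does not depend on $f$.

\subsection{Proof of Theorem~\ref{th:oracle}}\label{app:oracle}

The first lemma is deterministic and supplies the competitor.

\begin{lemma}\label{lm:g}
For every $f\in L^2$ and $\varepsilon>0$ there is $g\in\mathcal S$ such that
\[
\|f-g\|_{L^2}^2+K(g)\frac{w^2}{n}\le C_\varepsilon R_n(f)
\qquad\text{and}\qquad
[f-g]_I\le\varepsilon w\quad\text{for every interval }I,
\]
where $C_\varepsilon=2\max\{\varepsilon^2/3,\,3/\varepsilon^2\}$.
\end{lemma}

\begin{proof}
Put $\lambda=\varepsilon^2w^2/(3n)$ and $H(h)=\|f-h\|_{L^2}^2+\lambda K(h)$. Choose $g\in\mathcal S$ with $H(g)\le\inf_{\mathcal S}H+\lambda$. Since $H\ge\lambda$, we have $H(g)\le2\inf_{\mathcal S}H$. The ratio of $H$ to the functional in \eqref{eq:R} lies between $1$ and $\varepsilon^2/3$, so the first claim follows.

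Let $\mu$ be the mean of $f-g$ over $I$. Adding $\mu\Ind_I$ to $g$ lowers the squared error by $|I|\mu^2$ and creates at most two jumps. Hence
\[
H(g)-\lambda\le H(g+\mu\Ind_I)\le H(g)-|I|\mu^2+2\lambda ,
\]
and so $[f-g]_I^2=n|I|\mu^2\le3n\lambda=\varepsilon^2w^2$.
\end{proof}

The second lemma shows that large noise is negligible. We use Doob's inequality in the following form: a nonnegative square-integrable submartingale $(X_l)_{l\le N}$ satisfies $\E\max_{l\le N}X_l^2\le4\,\E X_N^2$.

\begin{lemma}\label{lm:noise}
Let $b>\sigma\sqrt{\max\{r+2,4\}}$ and $B_n=\{Z_n>bw\}$. Then $\sum_n\mathbb P(B_n)<\infty$, and $\E[Z_n^r\Ind_{B_n}]\le C_0n^{-r/2}$ with $C_0$ depending only on $b,\sigma$ and $r$.
\end{lemma}

\begin{proof}
Choose $\rho>1$ such that $\kappa:=b^2/(2\rho\sigma^2)-1>\max\{r/2,1\}$. Fix $u>0$, a sign, and integers $0\le i<n$ and $0\le j\le\log_\rho n$. Put $S_l=\pm(\xi_i+\cdots+\xi_{i+l-1})$ for $1\le l\le N:=\min\{\lfloor\rho^{j+1}\rfloor,n-i\}$. Doob's inequality for the submartingale $\exp(u\rho^{-j/2}S_l/2)$ gives
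\[
\E\max_{l\le N}\exp(u\rho^{-j/2}S_l)\le4\,\E\exp(u\rho^{-j/2}S_N)\le4e^{\rho\sigma^2u^2/2}.
\]
Every grid interval starts at some $i/n$ and has $l\in[\rho^j,\rho^{j+1})$ cells for one such $j$. Summing over $i$, $j$ and the sign, we get
\[
\E e^{uZ_n}\le8n(1+\log_\rho n)\,e^{\rho\sigma^2u^2/2}.
\]
Now take $t=bw$ and $u=t/(\rho\sigma^2)$, so that $ut=2(1+\kappa)\log n\ge r$. On $B_n$ we have $1\le(Z_n/t)^r\le e^{r(Z_n-t)/t}\le e^{u(Z_n-t)}$. Therefore
\[
\mathbb P(B_n)\le t^{-r}\,\E[Z_n^r\Ind_{B_n}]\le e^{-ut}\,\E e^{uZ_n}\le8(1+\log_\rho n)\,n^{-\kappa}.
\]
Both claims follow, because $\kappa>1$ and $\kappa>r/2$.
\end{proof}

We now prove the theorem. Fix $b$ with $\sigma\sqrt{\max\{r+2,4\}}<b<a-\delta$, and let $\|f\|_{L^\infty}\le w$. Write $D=\hat f_n-f$. The letter $C$ denotes constants that depend only on $a,b,c$ and $\delta$. Since $|y_i|\le w+Z_n$, the bound \eqref{eq:conv} gives
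\begin{equation}\label{eq:sup}
\|D\|_{L^\infty}\le Z_n+(2+a+\delta)w .
\end{equation}

\medskip\noindent
a) \emph{Large noise.} On $B_n$ we have $w<Z_n/b$, so \eqref{eq:sup} yields $\|D\|_{L^p}\le\|D\|_{L^\infty}\le CZ_n$.

\medskip\noindent
b) \emph{Small noise.} Suppose that $Z_n\le bw$. Then $\|D\|_{L^\infty}\le Cw$ by \eqref{eq:sup}. Take $g$ from Lemma~\ref{lm:g} with $\varepsilon=a-\delta-b$. For every $I\in\mathcal I$,
\begin{equation}\label{eq:feas}
[Y-g]_I\le[Y-f]_I+[f-g]_I\le(a-\delta)w .
\end{equation}
Thus $g$ is feasible, whatever the scale penalties are, and $K(\hat f_n)\le K(g)$.

The jumps of $\hat f_n$ and $g$ therefore cut $[0,1)$ into at most $2K(g)$ intervals $P$, on each of which both functions are constant. If $|P|\le c/n$, then $\int_PD^2\le Cw^2/n$ by the bound on $\|D\|_{L^\infty}$. Otherwise, choose $I\in\mathcal I$ with $I\subseteq P$ and $|I|\ge|P|/c$. Feasibility of $\hat f_n$ and \eqref{eq:feas} give
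\[
n\int_P(\hat f_n-g)^2\le c\,[\hat f_n-g]_I^2\le c\bigl([Y-\hat f_n]_I+[Y-g]_I\bigr)^2\le c\,(2aw)^2 .
\]
In both cases $\int_PD^2\le2\int_P(f-g)^2+Cw^2/n$. Summing over $P$ and using Lemma~\ref{lm:g}, we obtain
\[
\|D\|_{L^2}^2\le2\|f-g\|_{L^2}^2+CK(g)\frac{w^2}{n}\le CR_n(f).
\]
Since $m\ge p$ and $m\ge2$, it follows that
\[
\|D\|_{L^p}\le\|D\|_{L^m}\le\|D\|_{L^\infty}^{1-2/m}\,\|D\|_{L^2}^{2/m}\le C\psi_n(f).
\]

\medskip\noindent
c) \emph{The two assertions.} By Lemma~\ref{lm:noise} and the Borel--Cantelli lemma, almost surely only finitely many of the events $B_n$ occur. These events do not depend on $f$, so b) proves~(ii). By a), b) and Lemma~\ref{lm:noise},
\[
\E\|D\|_{L^p}^r\le C^r\bigl(\psi_n(f)^r+C_0n^{-r/2}\bigr).
\]
Finally, $R_n(f)\ge w^2/n$ implies $\psi_n(f)\ge wn^{-1/m}\ge n^{-1/2}$, and (i) follows. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:adapt}}\label{app:adapt}

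Let $f\in\mathcal A^\gamma_{q,L}\subseteq\mathcal A^\gamma_{2,L}$, and let $n$ be so large that $L\le w$. With $k=\lceil(n/\log n)^{1/(2\gamma+1)}\rceil$,
\[
R_n(f)\le L^2k^{-2\gamma}+(k+1)\frac{\log n}{n}\le(L^2+3)\Bigl(\frac{\log n}{n}\Bigr)^{\frac{2\gamma}{2\gamma+1}}.
\]
Hence
\[
\psi_n(f)\le(L^2+3)^{1/m}\,(\log n)^{\frac{\gamma+1/2-1/m}{2\gamma+1}}\;n^{-\frac{2\gamma}{2\gamma+1}\cdot\frac1m}.
\]
Here $1/m=\min\{1/2,1/p\}$ and $1/2-1/m=(1/2-1/p)_+$. Both assertions now follow from Theorem~\ref{th:oracle}. \hfill$\square$

\begin{remark}[Jumps on the grid]\label{rem:grid}
All results remain true if Definition~\ref{df:est} admits only candidates that jump at grid points. The proof of Lemma~\ref{lm:g} works within this class for grid intervals $I$, and no other intervals are needed in \eqref{eq:feas}. It remains to see that restricting the infimum in \eqref{eq:R} to this class increases it by a factor of at most $3$. Given $h\in\mathcal S$ with $k$ jumps, set it to zero on each cell that has a jump of $h$ in its interior. The result has at most $2k$ jumps, all on the grid. Its squared distance to $f$ is at most $\|f-h\|_{L^2}^2+kw^2/n$, because $\|f\|_{L^\infty}\le w$.
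\end{remark}

\begin{thebibliography}{9}

\bibitem[Boysen et al.(2009)]{BKLMW}
Boysen, L., Kempe, A., Liebscher, V., Munk, A. and Wittich, O. (2009).
Consistencies and rates of convergence of jump-penalized least squares estimators.
\emph{Ann. Statist.} 37, 157--183.

\bibitem[del \'Alamo et al.(2021)]{ALM}
del \'Alamo, M., Li, H. and Munk, A. (2021).
Frame-constrained total variation regularization for white noise regression.
\emph{Ann. Statist.} 49. arXiv:1807.02038.

\bibitem[Frick et al.(2014)]{FMS}
Frick, K., Munk, A. and Sieling, H. (2014).
Multiscale change point inference.
\emph{J. R. Stat. Soc. Ser. B} 76, 495--580.

\bibitem[Frieze and Kannan(1999)]{FK}
Frieze, A. and Kannan, R. (1999).
Quick approximation to matrices and applications.
\emph{Combinatorica} 19, 175--220.

\bibitem[Li et al.(2016)]{LMS}
Li, H., Munk, A. and Sieling, H. (2016).
FDR-control in multiscale change-point segmentation.
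\emph{Electron. J. Stat.} 10, 918--959.

\bibitem[Li et al.(2017)]{LGM}
Li, H., Guo, Q. and Munk, A. (2017).
Multiscale change-point segmentation: beyond step functions.
arXiv:1708.03942. Journal version: \emph{Electron. J. Stat.} 13 (2019), 3254--3296.

\bibitem[Nemirovski(1985)]{Nem}
Nemirovski, A. (1985).
Nonparametric estimation of smooth regression functions.
\emph{Izv. Akad. Nauk SSSR Tekhn. Kibernet.} 3, 50--60.

\end{thebibliography}

\end{document}
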